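\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.4ex,itemsep=0ex,parsep=0.4ex}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\header}[1]{\medskip\noindent\textbf{\textit{#1}:}}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}

\title{\bf\boldmath A Short Proof of Product Structure\\ for $k$-Matching-Planar Graphs}
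\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph in the plane is \emph{$k$-matching-planar} if no edge is crossed by $k+1$ edges that form a matching. Hendrey, Karol and Wood proved that a graph with such a drawing is a subgraph of the strong product of a path and a graph of bounded treewidth. Their bound depends on $k$ and on the largest number of pairwise crossing edges at a vertex. We give a short self-contained proof of this theorem, based on a single tripod decomposition of the planarisation. The proof removes the second parameter, which answers a question of Hendrey, Karol and Wood, and it lowers the bound from doubly exponential in $k$ to $\mathcal{O}(k^{10})$. It also shows that string graphs in the plane with maximum degree $\Delta$ have row treewidth $\mathcal{O}(\Delta^5)$.
\end{abstract}

\section{Introduction}

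Many classes of graphs that can be drawn with restricted crossings have the same global structure as planar graphs. One of the most general results of this kind is the product structure theorem of Hendrey, Karol and Wood~\cite{HKW} for $k$-matching-planar graphs. The purpose of this paper is to prove that theorem, in a stronger form, by a short and direct argument.

\subsection{$k$-Matching-Planar Graphs and Product Structure}

Let $k\geq 0$ be an integer. A topological graph (a graph drawn in the plane; see Section~\ref{sec:topological}) is \defn{$k$-matching-planar} if no edge is crossed by $k+1$ edges that form a matching. An abstract graph is \defn{$k$-matching-planar} if it has such a drawing. The class includes all $k$-planar graphs and, for $k\geq1$, all fan-planar graphs. See~\cite{HKW} for a comparison with other classes, and~\cite{ORS} for recent work on $2$-layer drawings. The difficulty in working with these drawings is that an edge may be crossed arbitrarily often.

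A graph is \defn{contained} in another if it is isomorphic to a subgraph of it. The \defn{row treewidth} $\rtw(G)$ of a graph $G$ is the least $w$ such that $G$ is contained in $H\boxtimes P$ for a graph $H$ with treewidth $\tw(H)\leq w$ and a path $P$~\cite{BDJMW}. Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW} showed that planar graphs have bounded row treewidth. This was extended to $k$-planar graphs by Dujmovi\'c, Morin and Wood~\cite{DMW}, and to fan-planar graphs by Hickingbotham and Wood~\cite{HW}. The following common generalisation settled a conjecture of Merker, Scherzer, Schneider and Ueckerdt~\cite{MSSU}.

\begin{thm}[{\cite[Theorem~1.2]{HKW}}]\label{thm:HKW}
There is a function $f$ such that $\rtw(G)\leq f(k,t)$ for every topological $k$-matching-planar graph $G$ in which no vertex is incident with $t$ pairwise crossing edges.
\end{thm}

The bound in~\cite{HKW} is $2^{2^{\mathcal{O}(k^3\log^2k)}}$ when edges with a common endpoint do not cross, and it grows rapidly with $t$. Whether $t$ is needed at all was left open \cite[Question~8.1]{HKW}. Our main result implies Theorem~\ref{thm:HKW} and shows that $t$ is not needed.

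\begin{thm}\label{thm:main}
Let $k\geq0$ be an integer and let $m:=144(k+1)^2$. Every $k$-matching-planar graph $G$ is contained in $H\boxtimes P\boxtimes K_{9m}$ for some path $P$ and some graph $H$ with $\tw(H)<(3m+1)\binom{m+3}{3}$. In particular, $\rtw(G)\in\mathcal{O}((k+1)^{10})$.
\end{thm}

\subsection{Applications}

\header{Removing the Parameter $t$}
The consequences of Theorem~\ref{thm:HKW} in \cite[Section~1.2]{HKW} follow from a bound on row treewidth alone. By Theorem~\ref{thm:main}, they hold for all $k$-matching-planar graphs. For example, these graphs have queue number and nonrepetitive chromatic number bounded by a function of $k$, and layered treewidth and boxicity bounded by a polynomial in $k$.

\header{String Graphs}
A \defn{string graph} is the intersection graph of finitely many curves in the plane. Karol~\cite{Karol} proved that string graphs with maximum degree $\Delta$ have row treewidth $2^{\mathcal{O}(\Delta)}$. He also obtained a bound for curves on any fixed surface, and conjectured that a polynomial bound holds. Our proof confirms this for the plane.

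\begin{cor}\label{cor:string}
Every string graph with maximum degree $\Delta\geq1$ has row treewidth $\mathcal{O}(\Delta^5)$.
\end{cor}

\subsection{Proof Highlights}

The proof in~\cite{HKW}, which is the only earlier proof that we know, has three stages. First, the edges are coloured so that crossing edges get different colours, using results on string graphs~\cite{Lee} and outerstring graphs~\cite{RW}. Second, the colouring is used to contract the planarisation, which exhibits $G$ as a `weak shallow minor' of the product of a planar graph and a complete graph. Third, the product structure of planar graphs is transferred to such minors. Our proof needs none of these stages. Beyond elementary facts about planar graphs and treewidth, it uses only Sperner's Lemma and the Hanani--Tutte Theorem.

\header{Light Families}
Let $\Gamma$ be a graph, and let $(R_v:v\in V)$ be a finite family of non-empty subsets of $V(\Gamma)$, called \defn{regions}. Regions with different indices are counted separately, even if they are equal as sets. The \defn{intersection graph} of the family has vertex set $V$, and distinct $v,w$ are adjacent if $R_v\cap R_w\neq\emptyset$; this is a region intersection graph in the sense of Lee~\cite{Lee}. We call the family \defn{$m$-light} if, for every $v\in V$ and all $x,y\in R_v$ (possibly equal), some $xy$-path in $\Gamma[R_v]$ meets at most $m$ regions, including $R_v$. In particular, every region is connected. A region as a whole may still meet arbitrarily many others.

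\begin{thm}\label{thm:light}
Let $m\geq1$ be an integer. The intersection graph of an $m$-light family in a planar graph is contained in $H\boxtimes P\boxtimes K_{9m}$ for some path $P$ and some graph $H$ with $\tw(H)<(3m+1)\binom{m+3}{3}$.
\end{thm}

To deduce Theorem~\ref{thm:main}, we orient $G$ with small outdegree, and let $R_v$ be the star of edges directed towards $v$, viewed in the planarisation. These stars play the role of the stars at `dominant endpoints' in~\cite{HKW}. The orientation comes from an argument of Pinchasi (see \cite[Lemma~4.1]{AFPS}), which is also used in~\cite{HKW}.

\header{Adaptive Tripods}
To prove Theorem~\ref{thm:light}, we cut $\Gamma$ into tripods using Sperner's Lemma, following Pilipczuk and Siebertz~\cite{PS} and Dujmovi\'c et al.~\cite{DJMMUW}. We then assign each region to the first tripod that meets it, and bound the treewidth by counting short directed paths. This is the method used for shortcut systems and shallow minors in~\cite{DMW,HW}. On its own it does not suffice here, because a path that meets few regions could pass through many tripods.

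The new ingredient is the choice of the legs of the tripods. They are not taken from a fixed spanning tree of $\Gamma$. As in the path decompositions of~\cite{HOQRS}, they depend on what has been removed so far. Each leg follows a shortest path in the \emph{intersection graph}, and stops inside the first region that an earlier tripod has met. We call the piece in this last region the tip. Away from its three tips, a tripod runs through regions that are assigned to it. Hence a path that meets $m$ regions meets at most $m$ tripods away from their tips. The tips cause little harm, since each meets at most $m$ regions.

\subsection{Outline}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:tripods} gives the tripod decomposition, Section~\ref{sec:light} proves Theorem~\ref{thm:light}, and Section~\ref{sec:together} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:string}. Section~\ref{sec:open} lists two open problems.

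\section{Preliminaries}\label{sec:prelim}

\subsection{Treewidth and Graph Products}

All graphs are finite and simple. For $D\subseteq V(\Gamma)$, let $N_\Gamma(D)$ be the set of vertices outside $D$ that have a neighbour in $D$. The \defn{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A \defn{layering} of a graph is a partition $(V_0,V_1,\dots)$ of its vertices such that the ends of each edge lie in the same layer or in consecutive layers. We use treewidth only through the following two well-known observations.

\begin{obs}\label{obs:chordal}
Let $H$ be a graph with vertex set $\{1,\dots,n\}$. If, for each $i$, the neighbours of $i$ that are smaller than $i$ form a clique of size at most $w$, then $\tw(H)\leq w$.
\end{obs}

\begin{obs}[\cite{DJMMUW}]\label{obs:product}
Let $\pi:V(J)\to V(H)$ map the ends of each edge of a graph $J$ to equal or adjacent vertices of a graph $H$. Suppose that $J$ has a layering in which each layer has at most $c$ vertices from each set $\pi^{-1}(i)$. Then $J$ is contained in $H\boxtimes P\boxtimes K_c$ for some path $P$. Every graph contained in this product has row treewidth at most $c(\tw(H)+1)-1$.
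\end{obs}

Indeed, send $v$ to the triple consisting of $\pi(v)$, the layer of $v$, and an index that separates vertices agreeing in these two coordinates. The last assertion holds since $\tw(H\boxtimes K_c)\leq c(\tw(H)+1)-1$.

\subsection{Topological Graphs}\label{sec:topological}

In a \defn{topological graph}, the vertices are distinct points of the plane, each edge is a simple curve that joins its ends and contains no other vertex, and any two edges have finitely many common points. Two edges \defn{cross} if they have a common interior point. Edges may cross several times, and edges with a common end may cross. The \defn{planarisation} is the planar graph whose vertices are the original vertices and the crossing points, where two of them are adjacent if they are consecutive along an edge.

We need the following special cases of two classical theorems.

\begin{thm}[Hanani--Tutte Theorem; see \cite{Tutte}]\label{thm:HT}
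If every two crossing edges of a topological graph have a common end, then the underlying graph is planar.
\end{thm}

\begin{thm}[Sperner's Lemma \cite{Sperner}]\label{thm:sperner}
Colour the vertices of a plane triangulation with three colours so that the three vertices of the outer face get different colours. Then the three vertices of some inner face get different colours.
\end{thm}

\subsection{Short Directed Paths}

The next lemma is due to Grohe et al.~\cite{GKRSS} and Pilipczuk and Siebertz~\cite{PS}; we recall its proof. It is needed only to make our bounds polynomial. For Theorem~\ref{thm:HKW}, the trivial bound $1+d+\dots+d^m$ would do.

\begin{lem}[\cite{GKRSS,PS}]\label{lem:reach}
Let $F$ be a digraph on a finite set of integers in which every arc $i\to j$ has $j<i$. Suppose that each vertex has at most $d$ out-neighbours, any two of which are joined by an arc. Then at most $\binom{m+d}{d}$ vertices, including $i$, can be reached from a given vertex $i$ in at most $m$ steps.
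\end{lem}

\begin{proof}
Use induction on $m+d$. We may assume that $m\geq1$ and that $i$ has an out-neighbour; let $j$ be the smallest one. Let $X$ be the set of vertices to be counted. If $a\to j$ and $a\to b$ with $b>j$, then $b\to j$. So every vertex of $X$ larger than $j$ has an arc to $j$. These vertices therefore induce a digraph with outdegree at most $d-1$, and by induction there are at most $\binom{m+d-1}{d-1}$ of them.

On a directed path from $i$, the first vertex $b\leq j$ follows a vertex with an arc to $j$. So either $b=j$, or $j\to b$ and $b$ is at least two steps along the path. Hence every other vertex of $X$ can be reached from $j$ in at most $m-1$ steps. By induction, $|X|\leq\binom{m+d-1}{d-1}+\binom{m+d-1}{d}=\binom{m+d}{d}$.
\end{proof}

\section{Adaptive Tripods}\label{sec:tripods}

This section gives a version of the tripod decomposition of~\cite{PS,DJMMUW} in which the legs may depend on the piece being decomposed, and may intersect each other. For $x\in D\subseteq V(\Gamma)$, a \defn{leg} of $D$ at $x$ is a set $L$ such that $x\in L\subseteq D$, the graph $\Gamma[L]$ is connected, and some vertex of $L$ has a neighbour outside $D$.

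\begin{lem}[Tripod Lemma]\label{lem:tripod}
Let $\Gamma$ be a planar graph and let $x_0\in V(\Gamma)$. Suppose that a leg $L(D,x)$ of $D$ at $x$ is given whenever $x\in D\subseteq V(\Gamma)\setminus\{x_0\}$. Then there is a partition of $V(\Gamma)$ into parts $Y_1,\dots,Y_n$, with $Y_1=Y_2=\emptyset$ and $Y_3=\{x_0\}$, and there are sets $D_i$ with $Y_i\subseteq D_i\subseteq V(\Gamma)$ and sets $A_i\subseteq\{1,\dots,i-1\}$, such that for every $i$:
\begin{enumerate}[(a)]
\item\label{legs} if $i\geq4$, then $Y_i$ is the union of at most three of the legs $L(D_i,x)$;
\item\label{nested} if $j<i$, then $D_i\subseteq D_j\setminus Y_j$ or $D_i\cap D_j=\emptyset$; in particular, $D_i\cap Y_j=\emptyset$;
\item\label{boundary} $N_\Gamma(D_i)\subseteq\bigcup_{j\in A_i}Y_j$;
\item\label{clique} $|A_i|\leq3$, and if $j,h\in A_i$ with $j<h$, then $j\in A_h$.
\end{enumerate}
\end{lem}

\begin{proof}
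For $i\leq3$, let $D_i:=V(\Gamma)$ and $A_i:=\{1,\dots,i-1\}$. We choose the remaining parts one at a time. Call a vertex of $\Gamma$ \defn{free} if it is in no part chosen so far. We maintain a plane graph $\Gamma^*$, whose vertices are the free vertices and one vertex $y_j$ for each chosen part $Y_j$, such that:
\begin{itemize}
\item every edge of $\Gamma$ between free vertices is in $\Gamma^*$, and every free vertex with a neighbour in $Y_j$ is adjacent to $y_j$;
\item the vertices $y_j$ induce a triangulation $T$, whose edges are the pairs $y_hy_j$ with $j\in A_h$, and every free vertex lies in an inner face of $T$.
\end{itemize}
To begin, draw $\Gamma$ with $x_0$ on the outer face, rename $x_0$ as $y_3$, and add a triangle $y_1y_2y_3$ around the rest of the drawing.

Suppose that $Y_1,\dots,Y_{i-1}$ have been chosen and some vertex is free. Pick an inner face $y_ay_by_c$ of $T$ that contains a free vertex. Let $D_i$ be the set of free vertices in this face, and let $A_i:=\{a,b,c\}$. The two invariants give \ref{boundary} and \ref{clique}.

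Add edges to $\Gamma^*$ to triangulate the inside of $y_ay_by_c$. Give $y_a,y_b,y_c$ the colours $a,b,c$, respectively. Give each $x\in D_i$ a colour $j\in A_i$ such that $L(D_i,x)$ has a neighbour in $Y_j$; such a colour exists by~\ref{boundary}. By Sperner's Lemma, some face $\tau$ of $\Gamma^*$ inside $y_ay_by_c$ has all three colours. Since $D_i\neq\emptyset$, at least one vertex of $\tau$ is in $D_i$. Let $Y_i$ be the union of the legs $L(D_i,x)$ over the vertices $x\in D_i$ of $\tau$. This gives \ref{legs}.

The vertices of $\tau$ are pairwise adjacent, so $Y_i$ is connected in $\Gamma^*$. Moreover, $Y_i$ is adjacent to $y_j$ for each $j\in A_i$. Indeed, the vertex of $\tau$ with colour $j$ is either $y_j$ itself, or a vertex whose leg is adjacent to $y_j$. Contract $Y_i$ to a vertex $y_i$, and delete loops and parallel edges. Then $y_i$ lies inside $y_ay_by_c$ and is adjacent to all three corners. So it splits this face of $T$ into three triangles, and both invariants are preserved.

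The faces of $T$ partition the free vertices. Step $i$ replaces the class $D_i$ of this partition by at most three classes with union $D_i\setminus Y_i$, and leaves the other classes unchanged. This gives~\ref{nested}. Each step uses at least one free vertex, so the process ends with a partition of $V(\Gamma)$.
\end{proof}

\section{Product Structure for Light Families}\label{sec:light}

We now choose the legs, and apply the Tripod Lemma.

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $(R_v:v\in V)$ be an $m$-light family in a planar graph $\Gamma$, with intersection graph $J$. Treating the components of $J$ separately, we may assume that $J$ is connected. We may also delete every vertex of $\Gamma$ that lies in no region. Call a path \defn{light} if it meets at most $m$ regions.

Fix $r\in V$ and $x_0\in R_r$. The sets $V_\ell:=\{v\in V:\dist_J(v,r)=\ell\}$ form a layering of $J$. We say that $R_v$ is in layer $\ell$ if $v\in V_\ell$.

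\begin{claim}\label{claim:leg}
Whenever $x\in D\subseteq V(\Gamma)\setminus\{x_0\}$, there is a leg $L$ of $D$ at $x$, and a subset of $L$ called its \defn{tip}, such that:
\begin{itemize}
\item $L$ meets at most $3m$ regions in each layer;
\item the tip meets at most $m$ regions in total;
\item every vertex of $L$ outside the tip belongs to a region that is a subset of $D$.
\end{itemize}
\end{claim}

\begin{proof}
Choose $v_1$ with $x\in R_{v_1}$, and let $(v_1,v_2,\dots)$ be a shortest path from $v_1$ to $r$ in $J$. Since $x_0\in R_r\setminus D$, there is a least $q$ with $R_{v_q}\not\subseteq D$. Let $x_1:=x$, choose $x_s\in R_{v_{s-1}}\cap R_{v_s}$ for $2\leq s\leq q$, and choose $x_{q+1}\in R_{v_q}\setminus D$. For $1\leq s\leq q$, let $Q_s$ be a light path from $x_s$ to $x_{s+1}$ in $\Gamma[R_{v_s}]$. The paths $Q_1,\dots,Q_{q-1}$ lie in regions that are subsets of $D$, while $Q_q$ starts in $D$ and ends outside $D$. Shorten $Q_q$ so that it stops just before its first vertex outside $D$.

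Then $L:=V(Q_1)\cup\dots\cup V(Q_q)$ is a leg of $D$ at $x$, and the last two properties hold with tip $V(Q_q)$. If a region in layer $\ell$ meets $Q_s$, then it meets $R_{v_s}$, and so $v_s\in V_{\ell-1}\cup V_\ell\cup V_{\ell+1}$. Since $v_1,\dots,v_q$ lie in distinct layers, this holds for at most three values of $s$. Each $Q_s$ is light, so the first property follows.
\end{proof}

Apply the Tripod Lemma with these legs to obtain $Y_i$, $D_i$ and $A_i$ for $1\leq i\leq n$. For $i\geq4$, let $Z_i$ be the union of the tips of the legs that form $Y_i$. For $i\leq3$, let $Z_i:=Y_i$. The one-vertex path $(x_0)$ is light, so for every $i$,
\begin{equation}\label{eq:small}
\text{$Y_i$ meets at most $9m$ regions in each layer, and $Z_i$ meets at most $3m$ regions.}
\end{equation}
For $v\in V$, let $\pi(v)$ be the least $i$ such that $R_v$ meets $Y_i$.

\begin{claim}\label{claim:own}
If $\pi(v)=i$, then $R_v\subseteq D_i$. Every vertex of $Y_i\setminus Z_i$ belongs to a region $R_w$ with $\pi(w)=i$.
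\end{claim}

\begin{proof}
If $\pi(v)=i$, then $R_v$ is connected, meets $D_i$, and avoids $N_\Gamma(D_i)$ by \ref{boundary}. So $R_v\subseteq D_i$. By Claim~\ref{claim:leg}, every vertex of $Y_i\setminus Z_i$ belongs to a region $R_w\subseteq D_i$. This region meets $Y_i$, and meets no earlier part by \ref{nested}. So $\pi(w)=i$.
\end{proof}

Define a graph $H$ on $\{1,\dots,n\}$ as follows: for $j<i$, join $j$ to $i$ if some region $R_v$ with $\pi(v)=j$ meets $D_i$. If $vw\in E(J)$ and $\pi(v)<\pi(w)$, then $R_v$ meets $R_w\subseteq D_{\pi(w)}$, so $\pi(v)\pi(w)\in E(H)$. By \eqref{eq:small} and Observation~\ref{obs:product}, $J$ is contained in $H\boxtimes P\boxtimes K_{9m}$ for some path $P$.

It remains to bound $\tw(H)$. Fix $i$. The smaller neighbours of $i$ form a clique. To see this, let $j<h<i$, and let $R_v$ and $R_w$ meet $D_i$, where $\pi(v)=j$ and $\pi(w)=h$. Since $R_w\subseteq D_h$, property \ref{nested} gives $D_i\subseteq D_h$. So $R_v$ meets $D_h$, and $jh\in E(H)$.

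To count these neighbours, consider the digraph on $\{1,\dots,n\}$ in which the out-neighbourhood of each vertex $h$ is $A_h$. Let $W$ be the set of vertices other than $i$ that can be reached from $i$ in at most $m$ steps. By \ref{clique} and Lemma~\ref{lem:reach}, $|W|<\binom{m+3}{3}$.

\begin{claim}\label{claim:count}
If $R_v$ meets $D_i$ and $j:=\pi(v)<i$, then $j\in W$, or $R_v$ meets $Z_h$ for some $h\in W$.
\end{claim}

\begin{proof}
Let $Q$ be a light path in $\Gamma[R_v]$ from a vertex of $D_i$ to a vertex of $Y_j$. Put $i_0:=i$. Suppose that $i_s>j$ and $Q$ meets $D_{i_s}$. By \ref{nested}, the end of $Q$ in $Y_j$ is outside $D_{i_s}$. So $Q$ meets $N_\Gamma(D_{i_s})$, and by \ref{boundary} it meets $Y_{i_{s+1}}\subseteq D_{i_{s+1}}$ for some $i_{s+1}\in A_{i_s}$. Here $j\leq i_{s+1}<i_s$, by the definition of $\pi(v)$. Repeating this step gives a directed path $i=i_0\to i_1\to\dots\to i_q=j$ such that $Q$ meets each of $Y_{i_1},\dots,Y_{i_q}$.

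If $q\leq m$, then $j\in W$. Otherwise, $i_1,\dots,i_m$ are distinct elements of $W$, all larger than $j$. Suppose that $Q$ avoids $Z_{i_1},\dots,Z_{i_m}$. By Claim~\ref{claim:own}, for each $s\in\{1,\dots,m\}$, the path $Q$ meets a region $R_w$ with $\pi(w)=i_s$. Together with $R_v$, these are $m+1$ regions, which is impossible since $Q$ is light. So $Q$, and hence $R_v$, meets one of $Z_{i_1},\dots,Z_{i_m}$.
\end{proof}

By \eqref{eq:small}, at most $3m|W|$ regions meet $\bigcup_{h\in W}Z_h$. By Claim~\ref{claim:count}, $i$ therefore has at most $|W|+3m|W|$ smaller neighbours in $H$. Observation~\ref{obs:chordal} now gives $\tw(H)<(3m+1)\binom{m+3}{3}$.
\end{proof}

\section{Putting It All Together}\label{sec:together}

Let $G$ be a topological $k$-matching-planar graph. For each edge $e$, take a maximal matching among the edges that cross $e$. Let $C_e$ consist of the ends of the edges in this matching and the two ends of $e$. Then
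\begin{equation}\label{eq:cover}
\text{$|C_e|\leq2k+2$, and every edge that shares a point with $e$ has an end in $C_e$.}
\end{equation}

The next lemma, and its proof, are essentially due to Pinchasi (see \cite[Lemma~4.1]{AFPS}).

\begin{lem}\label{lem:orient}
$G$ has an orientation in which every vertex has outdegree less than $36(k+1)$.
\end{lem}

\begin{proof}
Let $G_0$ be a non-empty subgraph of $G$. Select each vertex of $G_0$ independently with probability $p:=\frac1{2k+2}$. Keep an edge $e$ of $G_0$ if both its ends are selected and no other vertex of $C_e$ is selected. This happens with probability at least $p^2(1-p)^{2k}>p^2/3$. If two kept edges $e$ and $f$ cross, then $f$ has an end in $C_e$. This end is selected, so it is also an end of $e$. By Theorem~\ref{thm:HT}, the selected vertices and kept edges form a planar graph, which has at most three times as many edges as vertices. Taking expectations gives $|E(G_0)|<\frac9p|V(G_0)|=18(k+1)|V(G_0)|$.

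Thus every non-empty subgraph of $G$ has a vertex of degree less than $36(k+1)$. Repeatedly choose such a vertex, direct its remaining edges away from it, and delete it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a $k$-matching-planar drawing of $G$, let $\Gamma$ be its planarisation, and orient $G$ as in Lemma~\ref{lem:orient}. For $v\in V(G)$, let $R_v$ consist of $v$ and all vertices of $\Gamma$ that lie on an edge directed towards $v$, including the tails of these edges. If an edge is directed from $u$ to $v$, then $u\in R_u\cap R_v$. So $G$ is a subgraph of the intersection graph of $(R_v:v\in V(G))$.

Suppose that $R_w$ meets an edge $e$ of $G$. Then $w$ is an end of $e$, or some edge directed towards $w$ shares a point with $e$. By \eqref{eq:cover}, $w$ is in $C_e$ or is an out-neighbour of a vertex in $C_e$. So $e$ meets at most $(2k+2)\cdot36(k+1)=m/2$ regions.

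If $v$ is isolated, then $R_v=\{v\}$ meets no other region. Otherwise, any two vertices of $R_v$ are joined by a path in $\Gamma[R_v]$ that lies in the union of at most two edges of $G$ incident with $v$. Such a path meets at most $m$ regions. Thus the family is $m$-light, and Theorem~\ref{thm:light} gives the required product. By Observation~\ref{obs:product},
\[
\rtw(G)<9m(3m+1)\binom{m+3}{3}\in\mathcal{O}((k+1)^{10}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:string}]
Every string graph can be represented by simple curves with finitely many intersection points (see \cite[Section~2]{Karol}). Place a vertex at each intersection point and at each end of a curve to obtain a planar graph. Let $R_v$ be the set of vertices on the curve that represents $v$. Each region is connected and meets at most $\Delta$ others, so the family is $(\Delta+1)$-light. Apply Theorem~\ref{thm:light} and Observation~\ref{obs:product}.
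\end{proof}

\section{Open Problems}\label{sec:open}

We have made no attempt to optimise the exponent in Theorem~\ref{thm:main}.

\begin{question}
What is the order of growth of the maximum row treewidth of a $k$-matching-planar graph?
\end{question}

For $k$-planar graphs, Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW} showed that all the dependence on $k$ can be moved into the complete graph factor. We do not know whether the same is true here.

\begin{question}
Are there a constant $c$ and a function $f$ such that every $k$-matching-planar graph is contained in $H\boxtimes P\boxtimes K_{f(k)}$ for some graph $H$ with $\tw(H)\leq c$ and some path $P$?
\end{question}

Finally, our proof never changes the given drawing, so it does not settle the redrawing problems in \cite[Questions~8.2 and~8.3]{HKW}.

\end{document}
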